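\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ubar}{\overline{\mathcal{U}}}
\newcommand{\ubar}{\bar{u}}
\newcommand{\Jbar}{\bar{J}}
\newcommand{\Jtilde}{\widetilde{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\ds}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
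\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of Edwards--Wilkinson fluctuations\\
for subcritical 2D stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunlap and Graham proved that 2D semilinear stochastic heat equations with logarithmically attenuated noise have Edwards--Wilkinson fluctuations throughout the $L^2$-subcritical regime.
Their argument rests on the multiscale analysis of a companion paper.
We give a short proof of their theorem, and of its universal form, using only standard It\^o calculus.
We sample the solution at independent random points, couple the sample to independent copies of the limiting diffusion, and apply Gr\"onwall's inequality in the logarithmic scale.
\end{abstract}

\section{Introduction}

Fix $m\in\mathbb{N}$ and consider the $\R^m$-valued stochastic heat equation
\begin{equation}\label{eq:SHE}
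  \dn u_t(x)=\frac12\Delta u_t(x)\ds t+\gamma_\rho\,\sigma(u_t(x))\,\G_\rho\dn W_t(x),\qquad t>0,\ x\in\R^2,
\end{equation}
with deterministic initial data $u_0\in L^\infty(\R^2;\R^m)$.
Here $\dn W$ is an $\R^m$-valued spacetime white noise with filtration $(\F_t)$, and $\G_s$ is convolution with $G_s(x)\coloneqq(2\pi s)^{-1}\e^{-|x|^2/2s}$.
The nonlinearity $\sigma$ is a Lipschitz map from $\R^m$ to the set $\mathcal{H}^m_+$ of nonnegative-definite symmetric $m\times m$ matrices.
For a matrix, $|\cdot|$ always denotes the Frobenius norm.
The strength of the noise is
\[
  \gamma_\rho\coloneqq(4\pi/\sL)^{1/2},\qquad\text{where }\sL\coloneqq\log(1+1/\rho),
\]
and we are interested in the limit $\rho\to0$.
We write $u=u^\rho$ for the mild solution and $\ubar_t\coloneqq\G_tu_0$ for its mean.

For linear $\sigma$, this scaling goes back to Bertini and Cancrini \cite{BC98}, and Caravenna, Sun, and Zygouras \cite{CSZ17} found the subcritical pointwise limit and Gaussian fluctuations.
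Dunlap and Gu \cite{DGu22} identified the pointwise limit for $\Lip\sigma<1$, and Tao \cite{Tao24} obtained Edwards--Wilkinson fluctuations for $\Lip\sigma<1/(2\sqrt6)$.
Dunlap and Graham extended these two results to all $L^2$-subcritical $\sigma$ in \cite{DG23} and \cite{DG24}, respectively.
Related equations with long-range noise are studied in \cite{DHL25,CD26}.
The purpose of this note is to give a simpler, self-contained proof of the results of \cite{DG24}.

The limit is described by a forward-backward SDE.
Suppose $J\colon[0,Q]\times\R^m\to\mathcal{H}^m_+$ is continuous and $J_q=J(q,\cdot)$ is Lipschitz uniformly in $q$.
For $q\in[0,Q]$ and a standard Brownian motion $B$ in $\R^m$, let
\begin{equation}\label{eq:SDE}
  \dn Z_r=J_{q-r}(Z_r)\ds B_r\quad(0\le r\le q),\qquad P_qF(b)\coloneqq\E[F(Z_q)\mid Z_0=b].
\end{equation}
We call $J$ a \emph{root decoupling function} for $\sigma$ on $[0,Q]$ if
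\begin{equation}\label{eq:decoupling}
  J_q^2=P_q\sigma^2\qquad\text{for all }q\in[0,Q].
\end{equation}

\begin{definition}[\cite{DG23,DG24}]
The nonlinearity $\sigma$ is \emph{$L^2$-subcritical} if it has a root decoupling function on $[0,Q]$ for some $Q>1$ (that is, $Q_{\mathrm{FBSDE}}(\sigma)>1$) and $\limsup_{|b|\to\infty}|\sigma(b)|/|b|<1$.
\end{definition}

We fix such a $\sigma$ and $J$, and put $\Jbar\coloneqq P_1\sigma$ and $\Jtilde\coloneqq(P_1\sigma^2-\Jbar^2)^{1/2}$.
Given an independent copy $\dn\widetilde W$ of $\dn W$, let $\U$ and $\Ubar$ solve the Edwards--Wilkinson equations
\begin{equation}\label{eq:EW}
  \dn\U_t=\frac12\Delta\U_t\ds t+\Jbar(\ubar_t)\ds W_t+\Jtilde(\ubar_t)\ds\widetilde W_t,\qquad
  \dn\Ubar_t=\frac12\Delta\Ubar_t\ds t+\Jbar(\ubar_t)\ds W_t
\end{equation}
from zero initial data.
We write $\langle\psi,f\rangle\coloneqq\int_{\R_+\times\R^2}\psi_t(x)f_t(x)\ds x\ds t$.

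\begin{theorem}[\cite{DG24}]\label{thm:main}
If $\sigma$ is $L^2$-subcritical, then $(\gamma_\rho^{-1}(u^\rho-\ubar),\Ubar)$ converges in law to $(\U,\Ubar)$ as $\rho\to0$, as a pair of distributions on $\R_+\times\R^2$.
In particular, for all $\psi,\phi\in\mathcal{C}_{\mathrm c}^\infty(\R_+\times\R^2)$,
\begin{equation}\label{eq:convergence}
  \bigl(\gamma_\rho^{-1}\langle\psi,u^\rho-\ubar\rangle,\ \langle\phi,\Ubar\rangle\bigr)\Longrightarrow\bigl(\langle\psi,\U\rangle,\ \langle\phi,\Ubar\rangle\bigr).
\end{equation}
\end{theorem}

By the martingale central limit theorem, the problem is to prove a law of large numbers for spatial averages of $\sigma(u)$ and $\sigma^2(u)$.
In \cite{DG24}, this is deduced from the main results of \cite{DG23}, namely its Theorems 1.4, 1.7, 6.3, and 8.5.
These concern one-point and multipoint statistics, local averages of $\sigma^2$, and stability, and they reach large Lipschitz constants by repeatedly renormalizing the SPDE.
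We use none of them.

Instead, we measure the defect $D_q$ between the average of $\sigma^2(u)$ over length $\rho^{(1-q)/2}$ and the value predicted by $J_q$.
To estimate this average, we sample $u$ at $n$ random points.
Each sampled value is the endpoint of a martingale that runs through the finer scales $p<q$, and the $n$ martingales are nearly orthogonal.
We represent them \emph{jointly} by one Brownian motion in $\R^{nm}$, whose $n$ components drive exactly independent solutions of \eqref{eq:SDE}.
The mean-square cost of this coupling is at most $C\int_0^qD_p\ds p+o(1)$, with $C$ independent of $n$.
The classical law of large numbers and \eqref{eq:decoupling} then give
\[
  D_q\le C\int_0^qD_p\ds p+o(1).
\]
This forces the defect to vanish however large $C$ is, so no smallness of $\Lip\sigma$ is needed.
Nor do we need to compare two solutions of the SPDE, or to assume that $J$ is smooth or nondegenerate.
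Unlike \cite{DG23}, we obtain no rate of convergence.

Several ingredients are borrowed.
The martingale $s\mapsto\G_{t-s}u_s(x)$, its logarithmic clock, and the comparison of its bracket with $J^2$ through matrix square roots come from \cite{DGu22,DG23}.
Our Proposition~\ref{prop:defect} is a qualitative counterpart of \cite[Theorem~6.3]{DG23}.
Coupling a system to independent copies of its limit is the standard route to propagation of chaos \cite{Szn91}, and the Gr\"onwall step resembles the uniqueness proof for forward-backward SDEs with a regular decoupling function \cite{MY99}.
The final martingale argument follows \cite{DG24}, which builds on \cite{CNN22,NN23}.
What is new is the sampling estimate of Proposition~\ref{prop:sampling} and its use to treat all scales at once.

The same proof gives the universality theorem of \cite{DG24}.
For a predictable field $v=v^\rho$ with $v_0=u_0$, define
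\[
  (\T v)_t(x)\coloneqq\ubar_t(x)+\gamma_\rho\int_0^t\!\!\int_{\R^2}G_{t-s+\rho}(x-z)\,\sigma(v_s(z))\,W(\dn s,\dn z).
\]
We call $v$ an \emph{approximate mild solution} if there is an $\ell>2$ such that, for all $T>0$ and $\psi\in\mathcal{C}_{\mathrm c}^\infty(\R_+\times\R^2)$,
\begin{gather}
  \limsup_{\rho\to0}\sup_{[0,T]\times\R^2}\E|v|^\ell<\infty,\tag{H1}\label{H1}\\
  \lim_{\rho\to0}\sup_{[0,T]\times\R^2}\E|\T v-v|^2=0,\tag{H2}\label{H2}\\
  \lim_{\rho\to0}\gamma_\rho^{-2}\,\E|\langle\psi,\T v-v\rangle|^2=0.\tag{H3}\label{H3}
\end{gather}

\begin{theorem}[\cite{DG24}]\label{thm:universal}
If $\sigma$ is $L^2$-subcritical, then \eqref{eq:convergence} holds with $u^\rho$ replaced by any approximate mild solution $v^\rho$.
\end{theorem}

Section~\ref{sec:concentration} proves the law of large numbers and checks that $u$ is an approximate mild solution.
Section~\ref{sec:martingale} deduces both theorems.

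\section{Concentration}\label{sec:concentration}

Fix $T>0$ and an approximate mild solution $v$, and take $\rho$ small.
We write $\gamma=\gamma_\rho$ and $\|\xi\|_\ell\coloneqq(\E|\xi|^\ell)^{1/\ell}$.
Constants $C$ may depend on $m,\ell,T,\sigma,J,u_0$, and the bound in \eqref{H1}.
We begin with the inequalities of Powers--St{\o}rmer \cite{PS70} and Araki--Yamagami \cite{AY81}, in the form that we need.

\begin{lemma}
If $A,A'\in\mathcal{H}^d_+$ and $R,R'$ are rectangular matrices of the same shape, then
\begin{align}
  |A^{1/2}-A'^{1/2}|^2&\le\sqrt d\,|A-A'|,\label{eq:PS}\\
  |(RR^\top)^{1/2}-(R'R'^\top)^{1/2}|^2&\le2|R-R'|^2.\label{eq:AY}
\end{align}
\end{lemma}

\begin{proof}
Let $A,A'$ be symmetric, with eigenvalues $a_i,a_j'$ and orthonormal eigenvectors $e_i,e_j'$.
For any function $h$,
\[
  |h(A)-h(A')|^2=\sum_{i,j}\bigl(h(a_i)-h(a_j')\bigr)^2(e_i\cdot e_j')^2.
\]
We get \eqref{eq:PS} from $(\sqrt a-\sqrt{a'})^2\le|a-a'|$, Cauchy--Schwarz, and $\sum_{i,j}(e_i\cdot e_j')^2=d$.
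For \eqref{eq:AY}, take $h(a)=|a|$ and $A=\bigl(\begin{smallmatrix}0&R\\R^\top&0\end{smallmatrix}\bigr)$, and define $A'$ likewise.
Then $|h(A)-h(A')|^2\le|A-A'|^2=2|R-R'|^2$, and the upper left block of $h(A)$ is $(RR^\top)^{1/2}$.
\end{proof}

We also use the standard moment bound
\begin{equation}\label{eq:Ito}
  \Bigl\|a+\int_0^t\!\!\int h_s(z)\,W(\dn s,\dn z)\Bigr\|_\ell^2\le|a|^2+(\ell-1)\int_0^t\!\!\int\|h_s(z)\|_\ell^2\ds z\ds s
\end{equation}
for $a\in\R^m$, predictable $h$, and $\ell\ge2$.
Indeed, if $M$ is the martingale on the left, It\^o's formula and H\"older's inequality give $\frac{\dn}{\dn t}\|M_t\|_\ell^2\le(\ell-1)\|\int|h_t|^2\ds z\|_{\ell/2}$, and Minkowski's inequality does the rest.
Since $\|G_a\|_{L^2}^2=G_{2a}(0)=1/(4\pi a)$, we have
\begin{equation}\label{eq:log}
  \gamma^2\int_0^T\|G_{a+\rho}\|_{L^2}^2\ds a=\frac{\log(1+T/\rho)}{\sL}\to1\qquad\text{as }\rho\to0,
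\end{equation}
and, for $a>0$ and $\tau\ge0$,
\begin{equation}\label{eq:kernel}
  \|G_{a+\tau}(x-\cdot)-G_a(y-\cdot)\|_{L^2}^2\le2G_{2a}(0)-2G_{2a+\tau}(x-y)\le\frac{\tau+|x-y|^2}{4\pi a^2}.
\end{equation}

We now introduce the logarithmic clock.
For $p\in[0,1]$ and any time $t$, let
\[
  \theta_p\coloneqq\rho\,\e^{\sL p}\qquad\text{and}\qquad t_p\coloneqq t+\rho-\theta_p.
\]
Thus $t_0=t$, $t_1=t-1$, and $\theta_p\to0$ as $\rho\to0$ whenever $p<1$.
Put $\Sigma_s\coloneqq\sigma(v_s)$ for $s\ge0$.
For $s<0$, put $\Sigma_s\coloneqq0$ and $\F_s\coloneqq\F_0$.
For $t\in(0,T]$, define
\begin{align*}
  V_p(t,x)&\coloneqq\ubar_t(x)+\gamma\int_0^{t_p\vee0}\!\!\int G_{t-s+\rho}(x-z)\,\Sigma_s(z)\,W(\dn s,\dn z),\\
  A_p(t,x)&\coloneqq\G_{\theta_p/2}\bigl[\Sigma_{t_p}^2\bigr](x).
\end{align*}
As $p$ decreases, $V_p(t,x)$ is a continuous $(\F_{t_p})$-martingale that ends at $V_0(t,x)=(\T v)_t(x)$.
To find its bracket, we use the identity
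\[
  \gamma^2G_\theta(x-z)G_\theta(y-z)=\frac{\e^{-|x-y|^2/4\theta}}{\sL\theta}\,G_{\theta/2}\Bigl(\frac{x+y}2-z\Bigr)
\]
with $\theta=t-s+\rho=\theta_p$, so that $|\dn s|=\sL\theta_p|\dn p|$.
This gives
\begin{equation}\label{eq:bracket}
  \dn[V(t,x),V(t,y)]=\e^{-|x-y|^2/4\theta_p}\,A_p\Bigl(t,\frac{x+y}2\Bigr)\,|\dn p|.
\end{equation}
In particular, $V_p(t,x)$ has diffusivity $A_p(t,x)$.
Its failure to solve \eqref{eq:SDE} is measured by the \emph{defect}
\[
  D_p(t,x)\coloneqq\E\bigl|A_p(t,x)^{1/2}-J_p(V_p(t,x))\bigr|^2.
\]
By \eqref{H1}, \eqref{eq:Ito}, \eqref{eq:log}, and the linear growth of $\sigma$ and $J$,
\begin{equation}\label{eq:apriori}
  \|V_p(t,x)\|_\ell+\E|A_p(t,x)|+D_p(t,x)\le C.
\end{equation}
The next lemma says that $V_p$ is nearly constant on the parabolic scale $\theta_p$.

\begin{lemma}\label{lem:flat}
For $0<s\le t\le T$, $p\in[0,1]$, and $x,y\in\R^2$,
\[
  \E|V_p(t,x)-V_p(s,y)|^2\le C\bigl(t-s+|x-y|^2\bigr)\Bigl(\frac{\gamma^2}{\theta_p}+\frac1s\Bigr).
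\]
\end{lemma}

\begin{proof}
Let $\tau=t-s$.
Since $\Lip\ubar_s\le Cs^{-1/2}$ and $\ubar_t=\G_\tau\ubar_s$, the deterministic parts contribute at most $C(\tau+|x-y|^2)/s$.
By the It\^o isometry, the stochastic parts contribute at most
\[
  C\gamma^2\int_{\theta_p}^{\theta_p+\tau}\|G_a\|_{L^2}^2\ds a+C\gamma^2\int_{\theta_p}^\infty\|G_{a+\tau}(x-\cdot)-G_a(y-\cdot)\|_{L^2}^2\ds a,
\]
where the two terms come from times in $(s_p,t_p)$ and times before $s_p$.
Now apply \eqref{eq:kernel}.
\end{proof}

We come to the main estimate.
For a probability density $\nu$ on $\R^2$, write $\nu[f]\coloneqq\int f(y)\nu(y)\ds y$.

\begin{proposition}\label{prop:sampling}
Fix $\Lambda<\infty$ and a Lipschitz map $g\colon\R^m\to\R^{k\times m}$, and set $F\coloneqq gg^\top$.
Let $t\in(0,T]$ and $q\in(0,1]$.
Let $\nu$ be a probability density with $\theta_q\|\nu\|_{L^\infty}\le\Lambda$, and let $b$ be an $\F_{t_q}$-measurable random field on $\R^2$ with $\sup_y\|b(y)\|_\ell\le\Lambda$.
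Then
\[
  \E\bigl|\nu[F(v_t)]^{1/2}-\nu[(P_qF)(b)]^{1/2}\bigr|^2\le C\mathcal{E}+o(1)\qquad\text{as }\rho\to0,
\]
where
\[
  \mathcal{E}\coloneqq\nu\bigl[\E|V_q(t,\cdot)-b|^2\bigr]+\int_0^q\nu[D_p(t,\cdot)]\ds p.
\]
The constant $C$ and the $o(1)$ term may depend on $g$ and $\Lambda$, but are uniform in $t,q,\nu$, and $b$.
\end{proposition}

\begin{proof}
Let $n\coloneqq\lceil\sL^{1/2}\rceil$; no constant below depends on $n$.
Enlarge the probability space to carry i.i.d.\ points $X_1,\dots,X_n$ with density $\nu$ and a Brownian motion $\bB'$ in $\R^{nm}$, independent of each other and of $\F_\infty$.
For $r\in[0,q]$, let $\mathcal{K}_r$ be generated by $\F_{t_{q-r}}$, the points $X_i$, and $\bB'|_{[0,r]}$.

\emph{Step 1: coupling.}
Set $Y^i_r\coloneqq V_{q-r}(t,X_i)$.
Then $\bY=(Y^1,\dots,Y^n)$ is a continuous $(\mathcal{K}_r)$-martingale in $\R^{nm}$.
By \eqref{eq:bracket}, $\dn[\bY]_r=\bA_r\ds r$, where $\bA_r\in\mathcal{H}_+^{nm}$ has $m\times m$ blocks
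\[
  \bA_r^{ij}=\e^{-|X_i-X_j|^2/4\theta_{q-r}}\,A_{q-r}\Bigl(t,\frac{X_i+X_j}2\Bigr).
\]
Let $\widehat\bA_r$ be the block-diagonal part of $\bA_r$.
For $i\ne j$, we condition on the points and use \eqref{eq:apriori} to get
\[
  \E|\bA_r^{ij}|\le C\,\E\,\e^{-|X_i-X_j|^2/4\theta_{q-r}}\le C\|\nu\|_{L^\infty}\theta_{q-r}.
\]
Since $\int_0^q\theta_p\ds p\le\theta_q/\sL$, it follows from \eqref{eq:PS} that
\begin{equation}\label{eq:offdiag}
  \frac1n\int_0^q\E\bigl|\bA_r^{1/2}-\widehat\bA_r^{1/2}\bigr|^2\ds r\le\frac{Cn^{3/2}}{\sL}=o(1).
\end{equation}

There is a standard $(\mathcal{K}_r)$-Brownian motion $\bB=(B^1,\dots,B^n)$ in $\R^{nm}$ with $\dn\bY=\bA^{1/2}\dn\bB$.
Indeed, let $\bA^{-1/2}$ be the pseudoinverse of $\bA^{1/2}$ and $\Pi$ the orthogonal projection onto $\ker\bA$.
Then $\dn\bB\coloneqq\bA^{-1/2}\dn\bY+\Pi\ds\bB'$ works by L\'evy's characterization, because $\int\Pi\ds\bY$ has zero bracket.
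Let $Z^i$ be the strong solution of
\[
  \dn Z^i_r=J_{q-r}(Z^i_r)\ds B^i_r,\qquad Z^i_0=b(X_i).
\]
Because $\bB$ is independent of $\mathcal{K}_0$, the pairs $(X_i,B^i)$ are i.i.d.\ and independent of $\F_{t_q}$.
Hence the $Z^i_q$ are conditionally i.i.d.\ given $\F_{t_q}$, and
\begin{equation}\label{eq:condmean}
  \E[F(Z^i_q)\mid\F_{t_q}]=\nu[(P_qF)(b)].
\end{equation}
Also $\|Z^i_q\|_\ell\le C$, since $J$ grows at most linearly.

Let $f(r)\coloneqq n^{-1}\sum_i\E|Y^i_r-Z^i_r|^2$.
We compare the diffusion matrices of $\bY$ and $(Z^1,\dots,Z^n)$ by passing through $\widehat\bA_r^{1/2}$ and the block-diagonal matrix with blocks $J_{q-r}(Y^i_r)$.
The It\^o isometry gives
\[
  f(r)\le f(0)+3\int_0^r\Bigl(\frac1n\E\bigl|\bA_{r'}^{1/2}-\widehat\bA_{r'}^{1/2}\bigr|^2+\nu[D_{q-r'}(t,\cdot)]+(\Lip J_{q-r'})^2f(r')\Bigr)\ds r'.
\]
As $f(0)=\nu[\E|V_q(t,\cdot)-b|^2]$, Gr\"onwall's inequality and \eqref{eq:offdiag} yield $f(q)\le C\mathcal{E}+o(1)$.
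Since $Y^i_q=(\T v)_t(X_i)$, we conclude from \eqref{H2} that
\begin{equation}\label{eq:coupling}
  \frac1n\sum_{i=1}^n\E|v_t(X_i)-Z^i_q|^2\le C\mathcal{E}+o(1).
\end{equation}

\emph{Step 2: averaging.}
Consider the empirical means
\[
  S\coloneqq\frac1n\sum_{i=1}^nF(v_t(X_i))\qquad\text{and}\qquad S'\coloneqq\frac1n\sum_{i=1}^nF(Z^i_q).
\]
We have $S=RR^\top$ for the $k\times nm$ matrix $R=n^{-1/2}\bigl(g(v_t(X_1)),\dots,g(v_t(X_n))\bigr)$, and similarly for $S'$.
So \eqref{eq:AY} and \eqref{eq:coupling} imply that
\begin{equation}\label{eq:middle}
  \E|S^{1/2}-S'^{1/2}|^2\le C\mathcal{E}+o(1).
\end{equation}

If $\xi_1,\dots,\xi_n$ are conditionally i.i.d.\ given a $\sigma$-algebra $\mathcal{A}$, then truncation at any level $K$ shows that
\[
  \E\Bigl|\frac1n\sum_{i=1}^n\xi_i-\E[\xi_1\mid\mathcal{A}]\Bigr|\le Kn^{-1/2}+2K^{1-\ell/2}\,\E|\xi_1|^{\ell/2}.
\]
We take $K=n^{1/4}$ and apply this to $S$ with $\mathcal{A}=\F_t$ and to $S'$ with $\mathcal{A}=\F_{t_q}$.
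In both cases $\E|\xi_1|^{\ell/2}\le C$, because $F$ grows at most quadratically.
By \eqref{eq:condmean} and \eqref{eq:PS},
\[
  \E\bigl|S^{1/2}-\nu[F(v_t)]^{1/2}\bigr|^2+\E\bigl|S'^{1/2}-\nu[(P_qF)(b)]^{1/2}\bigr|^2=o(1).
\]
Together with \eqref{eq:middle}, this proves the proposition.
\end{proof}

When $g=\sigma$, the quantity just estimated is essentially the defect itself, so the estimate closes.

\begin{proposition}\label{prop:defect}
For all $q\in(0,1)$ and $\delta\in(0,T)$, we have $\sup_{[\delta,T]\times\R^2}D_q\to0$ as $\rho\to0$.
\end{proposition}

\begin{proof}
By \eqref{eq:apriori}, the nondecreasing function
\[
  D^*(q)\coloneqq\sup_{p\in(0,q]}\ \sup_{\delta\in(0,T)}\ \limsup_{\rho\to0}\ \sup_{[\delta,T]\times\R^2}D_p
\]
is bounded on $(0,1)$.
Fix $q$ and $\delta$, and take any sequence $\rho\to0$ and any points $(t,x)\in[\delta,T]\times\R^2$, which may depend on $\rho$.
Put $s\coloneqq t_q$.
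Since $0\le t-s\le\theta_q\to0$, we eventually have $s\ge\delta/2$.

Apply Proposition~\ref{prop:sampling} at time $s$, with $g=\sigma$, the density $\nu=G_{\theta_q/2}(x-\cdot)$, and the spatially constant field $b\equiv V_q(s,x)$.
This is allowed by \eqref{eq:apriori} and because $\theta_q\|\nu\|_{L^\infty}=1/\pi$.
By the definition of $A_q$ and by \eqref{eq:decoupling},
\[
  \nu[\sigma^2(v_s)]=A_q(t,x)\qquad\text{and}\qquad\nu[(P_q\sigma^2)(b)]^{1/2}=J_q(b).
\]
Moreover, Lemma~\ref{lem:flat} shows that
\[
  \nu\bigl[\E|V_q(s,\cdot)-b|^2\bigr]+\E|V_q(t,x)-b|^2\le C(\gamma^2+\theta_q/\delta)=o(1).
\]
As $J_q$ is Lipschitz, we obtain
\[
  D_q(t,x)\le C\int_0^q\nu[D_p(s,\cdot)]\ds p+o(1),
\]
with $C$ independent of $q$ and $\delta$.
The integrand is bounded, and its upper limit is at most $D^*(p)$ because $s\in[\delta/2,T]$.
Thus $\limsup D_q(t,x)\le C\int_0^qD^*(p)\ds p$ by Fatou's lemma.
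The right side is nondecreasing in $q$ and does not depend on $\delta$ or the sequence, so
\[
  D^*(q)\le C\int_0^qD^*(p)\ds p\qquad\text{for all }q\in(0,1).
\]
By Gr\"onwall's inequality, $D^*\equiv0$.
\end{proof}

A second application of Proposition~\ref{prop:sampling}, now at the macroscopic scale, gives the law of large numbers.
We treat $\sigma$ and $\sigma^2$ together by means of a block matrix, in the spirit of a remark in \cite{DG24}.

\begin{proposition}\label{prop:LLN}
For $t\in(0,T]$, $f\in L^1(\R^2)\cap L^\infty(\R^2)$, and $j\in\{1,2\}$,
\[
  \lim_{\rho\to0}\E\Bigl|\int f(x)\bigl[\sigma^j(v_t(x))-(P_1\sigma^j)(\ubar_t(x))\bigr]\ds x\Bigr|=0.
\]
\end{proposition}

\begin{proof}
By linearity, we may assume that $f=\nu$ is a bounded probability density.
Apply Proposition~\ref{prop:sampling} with $q=1$, $b=\ubar_t$, and
\[
  g=\begin{pmatrix}\sigma\\ I\end{pmatrix},\qquad\text{so that}\qquad F=\begin{pmatrix}\sigma^2&\sigma\\ \sigma&I\end{pmatrix}.
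\]
Note that $\theta_1=1+\rho$ is bounded.
The stochastic integral in $V_1(t,y)$ stops at time $t-1$, so $\E|V_1(t,y)-\ubar_t(y)|^2\le C\gamma^2$.
Also $\int_0^1\nu[D_p(t,\cdot)]\ds p\to0$ by Proposition~\ref{prop:defect} and bounded convergence.
Hence $\mathcal{E}\to0$, and $\nu[F(v_t)]^{1/2}$ converges in $L^2$ to the deterministic matrix $\nu[(P_1F)(\ubar_t)]^{1/2}$.
The squares therefore converge in $L^1$, and we read off the two blocks.
\end{proof}

It remains to show that these results apply to the original equation.
Given a test function $\psi$ supported in $[0,T]\times\R^2$, let
\begin{equation}\label{eq:Psi}
  \Psi_s\coloneqq\int_s^T\G_{t-s}\psi_t\ds t,
\end{equation}
which is bounded in $L^1\cap L^\infty$ uniformly in $s\in[0,T]$.

\begin{proposition}\label{prop:mild}
The solution $u^\rho$ of \eqref{eq:SHE} satisfies \eqref{H1}--\eqref{H3}.
\end{proposition}

\begin{proof}
The mild form of \eqref{eq:SHE} is
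\begin{equation}\label{eq:mild}
  u_t(x)=\ubar_t(x)+\gamma\int_0^t\!\!\int\G_\rho\bigl[G_{t-s}(x-\cdot)\,\sigma(u_s)\bigr](z)\,W(\dn s,\dn z).
\end{equation}
For fixed $\rho$ and any $\ell\ge2$, the usual Picard iteration shows that $N\coloneqq\sup_{[0,T]\times\R^2}\|u\|_\ell^2$ is finite.
By subcriticality, $|\sigma(b)|^2\le C+\beta^2|b|^2$ for some $\beta<1$.
Choose $\ell>2$ with $(\ell-1)\beta^2<1$.
Then \eqref{eq:Ito}, \eqref{eq:log}, and Minkowski's inequality give
\[
  N\le\|u_0\|_{L^\infty}^2+(\ell-1)(1+o(1))(C+\beta^2N),
\]
which implies \eqref{H1}.

Next we bound spatial increments.
Let $f_a\coloneqq G_a(y-\cdot)-G_a(z-\cdot)$.
By \eqref{eq:mild}, the stochastic part of $u_s(y)-u_s(z)$ has second moment at most $C\gamma^2\int_0^\infty\|\G_\rho|f_a|\|_{L^2}^2\ds a$.
The integrand is at most $4\|G_\rho\|_{L^2}^2=1/(\pi\rho)$, and by \eqref{eq:kernel} it is also at most $|y-z|^2/a^2$.
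We use the first bound for $a\le\rho$ and the second for $a>\rho$.
For the deterministic part,
\[
  |\ubar_s(y)-\ubar_s(z)|^2\le C\min\Bigl\{1,\frac{|y-z|^2}s\Bigr\}\le C\,\frac{\rho+|y-z|^2}{\rho+s}.
\]
Altogether,
\begin{equation}\label{eq:increment}
  \E|u_s(y)-u_s(z)|^2\le C\Bigl(1+\frac{|y-z|^2}\rho\Bigr)\omega_s,\qquad\omega_s\coloneqq\gamma^2+\frac\rho{s+\rho}.
\end{equation}

For deterministic $f\in L^1(\R^2)$, define the commutator
\[
  \mathcal{R}_sf(z)\coloneqq\int G_\rho(z-y)f(y)\bigl[\sigma(u_s(y))-\sigma(u_s(z))\bigr]\ds y.
\]
Cauchy--Schwarz with respect to $G_\rho(z-y)|f(y)|\ds y$ and \eqref{eq:increment} yield
\[
  \E\|\mathcal{R}_sf\|_{L^2}^2\le C\,\bigl\|\G_\rho|f|\bigr\|_{L^\infty}\|f\|_{L^1}\,\omega_s.
\]
Now $(u-\T u)_t(x)$ is the stochastic integral of $\gamma\mathcal{R}_s[G_{t-s}(x-\cdot)]$, so
\[
  \E|(u-\T u)_t(x)|^2\le C\gamma^2\int_0^t\frac{\omega_s\ds s}{t-s+\rho}=C\gamma^2\Bigl(\gamma^2+\frac{2\rho}{t+2\rho}\Bigr)\log\Bigl(1+\frac t\rho\Bigr)\le C\gamma^2.
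\]
This is \eqref{H2}.
By the stochastic Fubini theorem, $\gamma^{-1}\langle\psi,u-\T u\rangle$ is the stochastic integral of $\mathcal{R}_s\Psi_s$.
Its second moment is at most $C_\psi\int_0^T\omega_s\ds s\to0$, which is \eqref{H3}.
\end{proof}

\section{The martingale argument}\label{sec:martingale}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\psi$ and $\phi$ now be $\R^m$-valued test functions supported in $[0,T]\times\R^2$, paired with fields through the dot product.
By the Cram\'er--Wold device, it suffices to show that
\begin{equation}\label{eq:goal}
  \gamma^{-1}\langle\psi,v-\ubar\rangle+\langle\phi,\Ubar\rangle\Longrightarrow\langle\psi,\U\rangle+\langle\phi,\Ubar\rangle.
\end{equation}
Define $\Psi$ by \eqref{eq:Psi}, and define $\Phi$ from $\phi$ in the same way.
By \eqref{eq:EW}, the right side of \eqref{eq:goal} is a centered Gaussian with variance
\[
  \varsigma^2\coloneqq\int_0^T\!\!\int\bigl(|\Jbar(\ubar)(\Psi+\Phi)|^2+|\Jtilde(\ubar)\Psi|^2\bigr)\ds z\ds s.
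\]

On the left side, \eqref{H3} allows us to replace $v$ by $\T v$.
By the stochastic Fubini theorem,
\[
  \gamma^{-1}\langle\psi,\T v-\ubar\rangle=\int_0^T\!\!\int\bigl[\sigma(v_s)\G_\rho\Psi_s\bigr](z)\cdot W(\dn s,\dn z).
\]
Since $\G_\rho\Psi\to\Psi$ in $L^2([0,T]\times\R^2)$, \eqref{H1} allows us to drop $\G_\rho$.
So, up to an error that vanishes in $L^2$, the left side of \eqref{eq:goal} is the terminal value $M_T$ of the continuous martingale
\[
  M_t\coloneqq\int_0^t\!\!\int\bigl[\sigma(v_s)\Psi_s+\Jbar(\ubar_s)\Phi_s\bigr](z)\cdot W(\dn s,\dn z).
\]
Its bracket is
\[
  [M]_T=\int_0^T\!\!\int\bigl(\Psi\cdot\sigma^2(v)\Psi+2\Psi\cdot\sigma(v)\Jbar(\ubar)\Phi+|\Jbar(\ubar)\Phi|^2\bigr)\ds z\ds s.
\]
At each time, the entries of $\sigma^2(v_s)$ and $\sigma(v_s)$ are tested here against fixed functions in $L^1\cap L^\infty$.
Proposition~\ref{prop:LLN} and bounded convergence in $s$, justified by \eqref{H1}, let us replace $\sigma^2(v)$ by $(P_1\sigma^2)(\ubar)=(\Jbar^2+\Jtilde^2)(\ubar)$ and $\sigma(v)$ by $\Jbar(\ubar)$.
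That is, $\E|[M]_T-\varsigma^2|\to0$.

By the Dambis--Dubins--Schwarz theorem \cite[Chapter~V, \S1]{RY99}, $M_T=B^\rho([M]_T)$ for a standard real Brownian motion $B^\rho$ on an extension of the probability space.
The law of $B^\rho$ does not depend on $\rho$ and its paths are continuous, so $M_T-B^\rho(\varsigma^2)\to0$ in probability.
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:mild}, \eqref{eq:goal} holds for $v=u$.
This gives \eqref{eq:convergence}, jointly for any finite family of test functions.
For tightness, \eqref{eq:mild} and \eqref{H1} show that for all $\psi$ supported in $[0,T]\times\R^2$,
\[
  \gamma^{-2}\,\E|\langle\psi,u-\ubar\rangle|^2\le C\int_0^T\|\Psi_s\|_{L^2}^2\ds s\le C\|\psi\|_{L^2}^2.
\]
Applying this to a cutoff times each Fourier mode, we see that $\gamma^{-1}(u-\ubar)$ is bounded in mean square in $H^{-2}_{\mathrm{loc}}$.
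It is therefore tight in $H^{-3}_{\mathrm{loc}}$, and the pair converges in law as distributions.
\end{proof}

\end{document}
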